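# A short proof of the convergence rate of fast simulated annealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubenthaler, Rydén and Wiktorsson proved a convergence rate for simulated annealing with polynomial cooling and a general acceptance function, by comparing the chain with a family of invariant measures. We deduce their theorem from a single one-step inequality between tail probabilities at two nearby levels. The proof is elementary and needs no regularity of the objective. It also removes the logarithm from their rate $n^{-1/3}\log n$ and improves their theorem on noisy objectives.

## 1. The theorem and its background

### The algorithm

Let $\psi$ be a measurable real function on a measurable space $\Theta$, with $\psi_{\max}=\sup\psi<\infty$. Let $K$ be a Markov kernel on $\Theta$, and let $f:[0,\infty)\to[0,1]$ be non-increasing with $f(0)=1$. Fix $\alpha>0$ and put $\beta_k=k^\alpha\vee1$.

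The starting point $\theta_0$ has an arbitrary law. At step $k\ge0$, draw a proposal $Z_k\sim K(\theta_k,\cdot)$ and compute its *loss* $\Delta_k=\psi(\theta_k)-\psi(Z_k)$. Set $\theta_{k+1}=Z_k$ with probability $f(\beta_k(\Delta_k)_+)$, and $\theta_{k+1}=\theta_k$ otherwise. Write
$$
D(x)=\psi_{\max}-\psi(x),\qquad D_k=D(\theta_k),\qquad U^\varepsilon=\{x:D(x)<\varepsilon\}.
$$
The quantity to be bounded is $\mathbb P(D_n\ge\varepsilon)=\mathbb P(\psi(\theta_n)\le\psi_{\max}-\varepsilon)$.

### The known result

Rubenthaler, Rydén and Wiktorsson [5] take $\Theta\subset\mathbb R^d$, $0<\alpha<1$ and $f=1/g$. Here $g$ is smooth and non-decreasing, with $g(0)=1$, $g(t)\to\infty$ and $g(t^\alpha)/t\to0$ as $t\to\infty$. The function $f$ is convex and $tf'(t)$ is bounded. They also assume the following.

- **(H1)** There are $\varepsilon_K>0$ and a probability measure $\lambda$ with $\varepsilon_K\lambda\le K(x,\cdot)\le\varepsilon_K^{-1}\lambda$ for all $x$.
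- **(H2)** $L:=\sup\psi-\inf\psi<\infty$.
- **(H3)** One of these two conditions holds.
  - (i) For each small $\varepsilon>0$ there are $C_0,\varepsilon'>0$ such that $\lambda(ih\le D-\varepsilon<(i+1)h)\le C_0h$ for all $h>0$ and all integers $i\ge0$ with $ih<\varepsilon'$.
  - (ii) The measure $\lambda$ has a locally bounded Lebesgue density, and $\psi$ has a unique maximiser, which is interior. For some $\varepsilon''>0$, the set $U^{\varepsilon''}$ is a neighbourhood of the maximiser on which $\psi$ is $C^3$. The Hessian at the maximiser is negative definite.

One further assumption is used in [5] without being stated:

- **(H0)** $\lambda(U^\varepsilon)>0$ for the $\varepsilon$ under consideration.

The proof of Lemma 3.7 in [5] divides by $\lambda(U^\varepsilon)$, and the theorem is false without (H0). Section 5 gives a counterexample.

**Theorem A** ([5, Theorem 3.1]). *Under these assumptions, let $M=L\vee L^\alpha$. In case (i), for each small $\varepsilon>0$ there is $C_\varepsilon$ such that for all $n\ge1$,*
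$$
\mathbb P(D_n\ge\varepsilon)\le C_\varepsilon\left(\frac{g(M(n+1)^\alpha)^2}{n}+\frac1{n^\alpha}\Big(1+\int_0^{1+Ln^\alpha}f(t)\,dt\Big)\right)+f(\varepsilon'n^\alpha).
$$
*In case (ii), for each $0<\varepsilon\le\varepsilon''$ there is $C_\varepsilon$ such that for all $n\ge1$,*
$$
\mathbb P(D_n\ge\varepsilon)\le C_\varepsilon\left(\frac{g(M(n+1)^\alpha)^2}{n}+\frac1{n^\alpha}\int_0^{L^2n^\alpha}f(t)\,dt\right)+f((\varepsilon''-\varepsilon)n^\alpha).
$$

For $g(t)=1+t/\tau$, balancing the terms gives $\alpha=1/3$ and the rate $n^{-1/3}(1+\log n)$ [5, Corollary 3.2].

The only proof of Theorem A that I know is the original one. It has four parts:

1. Dobrushin's contraction theorem produces an invariant measure $\mu_\beta$ at each fixed inverse temperature $\beta$.
2. Concentration of $\mu_\beta$ follows from a decomposition into level shells in case (i), and from Morse's lemma in case (ii).
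3. A coupling and the convexity of $f$ bound $\|\mu_\beta-\mu_{\beta'}\|_{\rm TV}$.
4. The distance from the law of $\theta_n$ to $\mu_{\beta_n}$ obeys a recursion whose contraction factor tends to $1$. This is solved by integral comparison, integration by parts and an absorption argument.

Convergence without a rate can be proved more directly. Bélisle [1] showed that with globally reaching proposals the algorithm converges in probability however fast it is cooled. Ghate and Smith [4] treated stochastic acceptance probabilities and noisy objectives. Gerber and Bornn [2, 3] proved almost sure convergence of classical annealing when $\sum_n\beta_n^{-1}\log n<\infty$, a condition that excludes $\alpha\le1$. None of these results yields Theorem A.

All numbering and comparisons refer to the arXiv version of [5]. I have not been able to consult the journal version. As I recall, its abstract also reports faster rates for exponential acceptance, so I make no priority claim for that special case.

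### What is new

The main contribution is the proof in Section 2, which needs none of the four parts above. It establishes the following stronger statement, in which $f$, $\psi$ and $\alpha$ are subject only to the conditions in the description of the algorithm.

**Theorem 1.** *Let $0<a<\varepsilon$ and $0\le q<1$, and suppose that*
$$
K(x,\Theta\setminus U^a)\le q\qquad\text{for all }x\in\Theta. \tag{1}
$$
*Then for all $0<\delta\le(\varepsilon-a)/2$ and all $n\ge1$,*
$$
\mathbb P(D_n\ge\varepsilon)\le q^n+\frac{S}{\delta n^\alpha}\int_0^{\delta n^\alpha}f(t)\,dt,
\qquad\text{where } S=\sum_{j\ge1}j^2(j+1)^\alpha q^{j-1}<\infty .
$$

We use the convention $q^0=1$. The term $g^2/n$ of Theorem A is replaced by a geometrically small one. Hypotheses (H2) and (H3), the upper bound in (H1), the restriction $\alpha<1$, and the smoothness, convexity and growth conditions on $f$ are all unnecessary.

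Sections 3 and 4 give two by-products: exact rates for power-law acceptance functions, and a stronger form of the noisy theorem [5, Theorem 4.1]. Neither is needed for Theorem A.

Two ingredients have precedents. Weighing entrances to a near-optimal set against exits from it goes back at least to [1], and is applied to $\mu_\beta$ in [5, Lemma 3.7]. A summable sequence of permitted losses appears in [2, Lemma 5]. Here we index the permitted losses *backwards from the time of observation* and let the level move by these amounts. A fixed level can be crossed with an arbitrarily small loss, which is why [5] needs (H3). Crossing the moving level requires a loss of definite size, which the acceptance rule controls by itself.

## 2. The proof

**Proof of Theorem 1.** We claim that for $k\ge0$, $s\ge a$ and $u>0$,
$$
\boxed{\ \mathbb P(D_{k+1}\ge s+u)\le q\,\mathbb P(D_k\ge s)+f(\beta_ku).\ } \tag{2}
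$$
Split the event $\{D_{k+1}\ge s+u\}$ into two cases.

- If $D_k\ge s$, the proposal must have missed $U^a$. A proposal in $U^a$ would be an improvement, hence accepted, and would give $D_{k+1}<a$. By (1), this case has probability at most $q\,\mathbb P(D_k\ge s)$.
- If $D_k<s$, the chain accepted a loss greater than $u$. Since $f$ is non-increasing, this case has probability at most $f(\beta_ku)$.

This proves (2).

Fix $n$ and define levels $s_0=\varepsilon$ and $s_j=s_{j-1}-\delta/j^2$. Since $\sum_j j^{-2}<2$, every $s_j$ is at least $a$. Put $p_j=\mathbb P(D_{n-j}\ge s_j)$ for $0\le j\le n$. Applying (2) with $k=n-j$, $s=s_j$ and $u=\delta/j^2$ gives
$$
p_{j-1}\le q\,p_j+f(\delta\beta_{n-j}/j^2)\qquad(1\le j\le n).
$$
With $m=(n-j)\vee1$ we have $n\le m+j\le(j+1)m$, that is,
$$
(n-j)\vee1\ge n/(j+1). \tag{3}
$$
Hence $\beta_{n-j}/j^2\ge n^\alpha/c_j$, where $c_j=j^2(j+1)^\alpha\ge1$. Iterating the recursion and using $p_n\le1$, we obtain
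$$
\mathbb P(D_n\ge\varepsilon)=p_0\le q^n+\sum_{j=1}^n q^{j-1}f(\delta n^\alpha/c_j). \tag{4}
$$
Finally, for $x>0$ and $c\ge1$, monotonicity gives
$$
f(x/c)\le\frac cx\int_0^{x/c}f(t)\,dt\le\frac cx\int_0^xf(t)\,dt.
$$
Inserting this into (4), with $x=\delta n^\alpha$ and $c=c_j$, completes the proof. ∎

**Proof of Theorem A.** If $L=0$, the probability is zero, so assume $L>0$. The sets $U^a$ increase to $U^\varepsilon$ as $a\uparrow\varepsilon$, so (H0) gives an $a\in(0,\varepsilon)$ with $\lambda(U^a)>0$. By (H1), condition (1) holds with $q=1-\varepsilon_K\lambda(U^a)$.

Apply Theorem 1 with $\delta=\min\{(\varepsilon-a)/2,\,L,\,L^2\}$. Its integral is then at most each of the two integrals in Theorem A. Also $nq^n\le\sum_{j\ge0}q^j=1/(1-q)$ and $g\ge1$. Both bounds of Theorem A therefore hold with
$$
C_\varepsilon=\max\{1/(1-q),\ S/\delta\},
$$
even with their last terms omitted. ∎

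## 3. Exact rates for power-law acceptance

**Corollary 2.** *Let $\alpha,\kappa>0$.*

*(a) If (1) holds for some $a\in(0,\varepsilon)$ and $q<1$, and $f(t)\le Bt^{-\kappa}$ for all $t>0$, then $\mathbb P(D_n\ge\varepsilon)=O(n^{-\alpha\kappa})$.*

*(b) Suppose that (H1) and (H2) hold, that $0<\lambda(U^\varepsilon)<1$, and that $f(t)=(1+t/\tau)^{-\kappa}$ with $\tau>0$. Then there are constants $0<c\le C$ such that*
$$
c\,n^{-\alpha\kappa}\le\mathbb P(D_n\ge\varepsilon)\le C\,n^{-\alpha\kappa}\qquad(n\ge1).
$$

**Proof.** (a) By (4),
$$
\mathbb P(D_n\ge\varepsilon)\le q^n+B(\delta n^\alpha)^{-\kappa}\sum_{j\ge1}c_j^\kappa q^{j-1},
$$
and the series converges.

(b) Condition (1) holds as in the proof of Theorem A, so (a) gives the upper bound. From any state, step $n-1$ proposes a point outside $U^\varepsilon$ with probability at least $\varepsilon_K(1-\lambda(U^\varepsilon))$. It accepts that point with probability at least
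$$
f(L\beta_{n-1})\ge f(Ln^\alpha)\ge(1+L/\tau)^{-\kappa}n^{-\alpha\kappa}.
$$
This gives the lower bound. ∎

For the scheme recommended in [5], with $\kappa=1$ and $\alpha=1/3$, the exact order is thus $n^{-1/3}$. Any larger $\alpha$ gives a faster rate. For $f(t)=e^{-t}$, part (a) gives decay faster than every power of $n$.

These conclusions, like Theorem A, rely on proposals that reach a near-optimal set from every state in one step. They do not apply to local proposals.

## 4. Noisy objectives

Suppose now that $\Delta_k$ is replaced by a random estimate $\widehat\Delta_k$ satisfying
$$
\mathbb E\big[\,|\widehat\Delta_k-\Delta_k|\ \big|\ \theta_k,Z_k\big]\le\sigma_k .
$$
Given $\theta_k$, $Z_k$ and $\widehat\Delta_k$, the proposal is accepted with probability $f(\beta_k(\widehat\Delta_k)_+)$. We keep the notation $D_k$ for the true gap $\psi_{\max}-\psi(\theta_k)$.

**Theorem 3.** *Assume (1) for some $a\in(0,\varepsilon)$ and $q<1$. Let $f(t)=1/(1+t/\tau)$, and suppose that $\sigma_k\le\sigma(k\vee1)^{-\gamma}$ for constants $\sigma,\gamma>0$. Then*
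$$
\mathbb P(D_n\ge\varepsilon)=O(n^{-\alpha}+n^{-\gamma}).
$$

**Proof.** We claim that for $s\ge a$ and $u>0$,
$$
\mathbb P(D_{k+1}\ge s+u)\le q\,\mathbb P(D_k\ge s)+f(\beta_ku/2)+2\sigma_k/u. \tag{5}
$$
By Markov's inequality, the event $|\widehat\Delta_k-\Delta_k|>u/2$ has probability at most $2\sigma_k/u$. On its complement, split $\{D_{k+1}\ge s+u\}$ as before.

- Suppose $D_k\ge s$. If $Z_k\in U^a$, then $Z_k$ must have been rejected, so $D_k=D_{k+1}\ge a+u$. But then $\Delta_k<-u$ and $\widehat\Delta_k<0$, so rejection has probability zero. Thus $Z_k\notin U^a$ almost surely in this case, which contributes at most $q\,\mathbb P(D_k\ge s)$.
- Suppose $D_k<s$. Then the chain accepted a proposal with $\Delta_k>u$, and hence with $\widehat\Delta_k>u/2$. This case contributes at most $f(\beta_ku/2)$.

This proves (5). Iterate it along the levels $s_j$ of Section 2, with $\delta=(\varepsilon-a)/2$. Using $f(t)\le\tau/t$ and then (3), we get
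$$
\begin{aligned}
\mathbb P(D_n\ge\varepsilon)
&\le q^n+\frac2\delta\sum_{j=1}^nj^2q^{j-1}\Big(\frac\tau{\beta_{n-j}}+\sigma_{n-j}\Big)\\
&\le q^n+\frac2\delta\sum_{j\ge1}j^2q^{j-1}\Big(\frac{\tau(j+1)^\alpha}{n^\alpha}+\frac{\sigma(j+1)^\gamma}{n^\gamma}\Big).
\end{aligned}
$$
The series converges, which proves the theorem. ∎

In [5, Section 4], step $k$ uses a fresh approximation $\psi^{N_k}$, where $\mathbb E|\psi^N(x)-\psi(x)|\le a_1/\sqrt N$ for all $x$ and $N_k\ge1$ grows linearly. Theorem 4.1 there gives the bound $O(n^{-\alpha}\log n\vee n^{3\alpha-1})$ for $\alpha<1/2$, which is at best $n^{-1/4}\log n$.

Theorem 3 applies to that setting with $\sigma_k=2a_1/\sqrt{N_k}$ and $\gamma=1/2$. It gives $O(n^{-\alpha})$ for every $\alpha\le1/2$. This implies [5, Theorem 4.1] and reaches the rate $n^{-1/2}$. It does not require the comparison of kernels at different sample sizes assumed in [5, Hypothesis 5].

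## 5. Why (H0) is needed

If $\lambda(U^\varepsilon)=0$, then (H1) forces $K(x,U^\varepsilon)=0$ for every $x$. A chain started outside $U^\varepsilon$ then never enters it.

This can happen under (H1)–(H3). Take $\Theta=[-1,1]$, $\psi(x)=-x^2$ and $\theta_0=1$, and let $K(x,\cdot)=\lambda$ be the uniform law on $[1/2,1]$. Then (H1), (H2) and both alternatives of (H3) hold, yet $\mathbb P(D_n\ge\varepsilon)=1$ for all $n$ and all $\varepsilon\le1/4$. For $g(t)=1+t$, $\alpha=1/3$ and small $\varepsilon$, both bounds in Theorem A tend to zero. So (H0) must be read as part of the original theorem.
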